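# Social influence estimation from one cross-section of a co-evolving network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friends resemble one another because they influence each other, because they share unobserved traits, and because they choose each other on the outcome itself. Separating these mechanisms is generally thought to require longitudinal data or a network that has stopped changing. We study a continuous-time network autocorrelation model with Gaussian shocks and bounded latent confounding. Its sparse network keeps changing under an unknown selection rule that may depend on the entire past. Let $\kappa$ be the rate of tie turnover relative to the rate at which outcomes adjust. We prove that influence can be estimated uniformly consistently from one snapshot of $n$ actors if and only if $\kappa=o(\log n)$. The estimator is explicit and needs no stationarity, instrument, fitted network model or tuning parameter. Its convergence is logarithmic, which we show to be unavoidable. When the Gaussian shocks are transient, we determine the minimax rate up to a factor $\log\log n$.

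## 1. Introduction

Similarity between connected people has three standard explanations. Under *social influence*, a person's outcome moves toward the outcomes of their friends. Under *latent homophily*, unobserved traits affect both the outcome and the choice of friends. Under *selection*, ties form and dissolve in response to the outcome itself. Influence and latent homophily are confounded in the absence of further assumptions (Shalizi and Thomas, 2011), and the usual view is that a cross-section cannot distinguish these explanations (VanderWeele and An, 2013).

Methods that address selection therefore mostly use panel data. Steglich et al. (2010) model the co-evolution of ties and behavior, and Niezink and Snijders (2017) extend that approach to continuous outcomes. A second literature addresses latent homophily through estimated positions, control functions, instruments or sensitivity bounds (McFowland and Shalizi, 2023; Hayes and Levin, 2026; Johnsson and Moon, 2021; Jochmans, 2023; Clark, 2026). There, ties are generated from fixed traits and do not respond to the outcome. Joint exponential-family models of ties and behavior can be fitted to one cross-section (Fellows and Handcock, 2012; Badev, 2021), but the same interaction term then governs both selection and influence.

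Pham and Sewell (2024) adjust the network autocorrelation model (NAM) for latent homophily using a single cross-section. They assume that the network has stabilized, regard this as indispensable for cross-sectional inference, and name its relaxation as an open direction.

We show that stability is not needed, and we find how much change can be tolerated. With selection and latent homophily both present, ties may turn over faster than outcomes adjust by any factor $o(\log n)$. Beyond that point, no estimator is uniformly consistent. To our knowledge, this is the first consistency theorem for influence from one snapshot when selection is nonparametric and driven by the outcome.

Our estimator uses extreme outcomes. It thus belongs to the tradition of identification at infinity (Chamberlain, 1986), which includes recent uses of extremes against hidden confounding (Wang and Miao, 2024; Bodik and Thams, 2026). Recovering linear dynamics from cross-sections has also been studied when the drift matrix is fixed (Varando and Hansen, 2020; Recke and Hansen, 2026). Here the drift matrix is random and reacts to the noise, and its past is unobserved. The main new tool is a variance inequality that holds for every history of the network.

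Section 2 introduces the outcome model. Section 3 gives the assumptions, the estimator and the main theorems. Section 4 describes a setting with a parametric rate, and Section 5 discusses limitations. Proofs are in the Appendix.

## 2. Network Autocorrelation Models

Let $G$ be the adjacency matrix of a directed network on $n$ actors without self-ties. When $G_{ij}=1$ we say that $i$ *follows* $j$. Let $A$ be the row-normalization of $G$, with a zero row for an actor who follows nobody. For observed covariates $X$ and latent traits $U$, the homophily-adjusted effects model of Pham and Sewell (2024) is

$$
y=U\gamma+X\beta+\rho Ay+\sigma_\alpha\alpha,\qquad \alpha\sim\mathcal N(0,I), \tag{1}
$$

where $\alpha$ is independent of the network and $\rho$ measures influence. They derive it as the limit of an adjustment process on a fixed network.

We use the continuous-time version of that process and let the network move:

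$$
dy(t)=\{z(t)+\sigma_\alpha\alpha-y(t)+\rho A(t)y(t)\}\,dt+\sigma_\epsilon\,dW(t). \tag{2}
$$

Here $W$ is a standard $n$-dimensional Brownian motion, and the unit of time is the relaxation time of an outcome. If $A$ is frozen, $z=U\gamma+X\beta$ and $\sigma_\epsilon=0$, then $y(t)$ converges to the solution of (1). Under selection, $A(t)$ depends on $\alpha$ and on the past of $W$, and the likelihood of (1) no longer applies.

The data are $G=G(\tau)$ and $y=y(\tau)$ at one time $\tau$.

## 3. Selection-adjusted NAMs

### 3.1 Model assumptions

Fix a constant $a\in(0,1/8]$, which may be arbitrarily small and need not be known. Let $\kappa=\kappa_n\ge 1/n$.

#### Network turnover

A pair $\{i,j\}$ is in one of four states $(G_{ij},G_{ji})$. It is *linked* unless its state is $(0,0)$.

**Assumption 1.** There are fixed numbers $p_{ij}=p_{ji}\ge0$, with $p_{ii}=0$, such that

$$
\sum_jp_{ij}\le1\ \text{ for all } i,\qquad \sum_j\sum_{k\ne l}p_{jk}p_{jl}\ge an .
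$$

Each pair has a Poisson *meeting* clock of rate $\kappa p_{ij}$ and a Poisson *review* clock of rate $\kappa$. An unlinked pair can change state only at a meeting, and a linked pair only at a review. The new state is drawn using an independent uniform mark attached to the ring, with probabilities that may depend on the entire past of the system.

The second inequality says that a positive fraction of actors have appreciable chances of meeting more than one person.

**Assumption 2.** At a review, a linked pair becomes unlinked with probability at least $a$. At a meeting at time $t$ of an unlinked pair, each linked state has probability at least $a\exp(-\|y(t)\|_\infty/a)$, provided neither actor is linked to more than one other actor.

This is an overlap condition, and the selection rule is otherwise unrestricted. The rule may involve outcomes, $\alpha$, reciprocity, shared friends, degree caps and calendar time. Logistic selection that penalizes $|y_i-y_j|$ is an example.

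#### Homophily

We treat $U$ and $X$ as fixed. They may determine the $p_{ij}$ in any way, as in a latent space or block model, and they may also enter the selection rule.

**Assumption 3.** The process $z(t)$ is nonanticipating and satisfies $\|z(t)\|_\infty\le1/a$.

This covers $U\gamma+X\beta$ for bounded traits. It also covers nonlinear trait effects, contextual effects and common shocks, if they are bounded.

#### Stochasticity

**Assumption 4.** The vector $\alpha$, the process $W$ and the marked clocks are mutually independent. The initial state is independent of $W$ and the marked clocks given $\alpha$, and $E\|y(0)\|_\infty\le n$. With $\sigma^2=\sigma_\alpha^2+\sigma_\epsilon^2/2$,

$$
|\rho|\le1-a,\qquad a\le\sigma\le1/a,\qquad \tau\ge\tau_n:=(1+1/\kappa)\log^2n .
$$

Thus the Gaussian shocks do not affect whom an actor has the opportunity to meet, but they may affect which ties are formed and kept. The system must have run for a while, but it need not be stationary or ergodic.

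Write $\mathcal P_n(\kappa)$ for the class of all systems satisfying (2) and Assumptions 1–4.

### 3.2 Estimation

For $w\in\mathbb R^3$ define

$$
M(w)=\max\{w_1|y_j|+w_2|y_k|+w_3|y_l| :\ G_{kj}=G_{lj}=1,\ k\ne l\}.
$$

Let $M_1,\dots,M_4$ be its values at

$$
w^{(1)}=(1,0,0),\quad w^{(2)}=(1,1,0),\quad w^{(3)}=(1,1,1),\quad w^{(4)}=(2,1,1).
$$

Put $M_\pm=\max\{|y_i\pm y_j|:G_{ij}=1\}$ and $\hat D=M_4^2-M_3^2-M_2^2-M_1^2$. Our estimator is

$$
\hat\rho=\operatorname{sign}(M_+-M_-)\,\min\left\{\Big(\frac{2M_3^2-M_4^2}{\hat D}\Big)_+,\ \frac{\hat D}{M_1^2},\ 1\right\}, \tag{3}
$$

with $\hat\rho=0$ if $\hat D\le0$. When $\sigma_\alpha=0$ we also use

$$
\tilde\rho=\operatorname{sign}(M_+-M_-)\,\min\left\{\Big(\frac{M_2^2}{2M_1^2}-1\Big)_+,\ 1\right\}.
$$

An undefined estimator is set to zero. Both can be computed in one pass over the actors and ties.

To explain (3), consider the *reference triple*: actors 1 and 2 follow each other, actor 3 follows actor 1, and there are no other ties. Call its matrix $A^*$. Let $\Sigma$ be the stationary covariance of (2) on this frozen network, with $z=0$ and influence $r=|\rho|$. Put $Q_m=w^{(m)\prime}\Sigma w^{(m)}$.

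**Lemma 1.** *Let $D=Q_4-Q_3-Q_2-Q_1$. For all $\sigma_\alpha$ and $\sigma_\epsilon$,*

$$
2Q_3-Q_4=rD,\qquad rQ_1\le D\le2rQ_1 .
$$

*If $\sigma_\alpha=0$, then also $Q_2=2(1+r)Q_1$.*

For example, take $r=1/2$. Then $(Q_1,\dots,Q_4)$ is proportional to $(20,72,122,234)$ when $\sigma_\epsilon=0$, and to $(20,60,98,190)$ when $\sigma_\alpha=0$. In both cases $(2Q_3-Q_4)/D=1/2$.

We will show that $M_m^2/(2\log n)$ is close to $Q_m$ whatever the selection rule. No history of the network gives these weighted sums a larger variance than the reference triple does. Selection can pick among histories, but it has too few candidates to change the leading order of a Gaussian maximum. Conversely, when $\kappa=o(\log n)$, chance alone holds $n^{1-o(1)}$ triples in the reference configuration long enough to approach the bound.

### 3.3 Accuracy and its limits

Define

$$
\delta_n=\frac{\kappa}{\log n}+\frac1{\sqrt{\log n}},\qquad
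\varepsilon_n=\frac{\kappa}{\log n}\log\Big(e+\frac{\log n}{\kappa}\Big)+\sqrt{\frac{\log\log n}{\log n}} .
$$

**Theorem 1.** *There is a constant $C$, depending only on $a$, such that for all large $n$ and every system in $\mathcal P_n(\kappa)$,*

$$
E|\hat\rho-\rho|\le\frac{C\varepsilon_n}{\max\{|\rho|,\sqrt{\varepsilon_n}\}} .
$$

*If $\sigma_\alpha=0$, then $E|\tilde\rho-\rho|\le C\varepsilon_n$.*

The theorem also covers the disturbances model, in which bounded terms are added to the outcome instead of entering the drift. Such terms move each maximum by a bounded amount, and the proof absorbs errors of that size.

**Theorem 2.** *Fix noise scales allowed by Assumption 4, with $\sigma_\epsilon>0$. There is $c>0$ such that the following holds for all large $n$. For every estimator $\check\rho$, some system in $\mathcal P_n(\kappa)$ with these noise scales satisfies*

$$
P\big(|\check\rho-\rho|\ge c\min\{1,\delta_n\}\big)\ge1/4 .
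$$

*With $\kappa/\log n$ in place of $\delta_n$, the bound holds even if it is known that $z=0$ and $p_{ij}=1/(n-1)$.*

The term $\kappa/\log n$ comes from a selection rule that cancels influence, leaving a snapshot that is close in law to one with no influence and no selection. The term $1/\sqrt{\log n}$ has a simpler source: very weak influence can be absorbed into the time-varying term $z$.

We have $\varepsilon_n\to0$ exactly when $\kappa=o(\log n)$, and $\varepsilon_n\le C\delta_n\log\log n$. The two theorems therefore give our main conclusion.

**Corollary 1.** *Social influence can be estimated uniformly consistently over $\mathcal P_n(\kappa_n)$ if and only if $\kappa_n=o(\log n)$. If $\sigma_\alpha=0$ and $\kappa_n\le\log n$, the minimax absolute error lies between $c\delta_n$ and $C\delta_n\log\log n$.*

## 4. Faster rates from many networks

The slow rates in Theorem 2 are worst-case rates. Stationarity and non-Gaussian outcomes permit much faster estimation when there are no individual latent effects. The following complement applies the generator moment conditions of Hansen and Scheinkman (1995) to functions that do not involve the network.

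Suppose we observe one snapshot of each of $L$ independent copies of a stationary system (2) of fixed size, with $E\|y\|^4<\infty$. Let $\sigma_\alpha=0$, and let all coordinates of $z(t)$ be equal. Ties may follow any nonanticipating rule, at any speed.

Let $u_i$ and $v_i$ be $y_i$ and $(Ay)_i$ minus their averages over the network, and let $\bar E$ denote expectation with $i$ chosen uniformly. For a bounded function $h$ with a bounded continuous derivative, and for $x\in\{u,v\}$, put

$$
S_h(x)=\bar E[h(u_i)x_i]-\bar E[h'(u_i)]\,\bar E[u_ix_i].
$$

**Proposition 1.** *For every such $h$, $S_h(u)=\rho S_h(v)$. If $u_i$ is not Gaussian under $\bar E$, there is an $h$ with $S_h(v)\ne0$. For that $h$, the sample version of $S_h(u)/S_h(v)$ is $\sqrt L$-consistent for $\rho$ and asymptotically normal.*

## 5. Discussion

A single cross-section can separate influence from both selection and latent homophily, and the network need not be stable. The tolerable rate of turnover is exactly $o(\log n)$.

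Theorem 1 settles what is possible in principle. Its rate is too slow for routine use at ordinary sample sizes, and we have not examined the estimator on simulated or real data. Theorem 2 shows that no method can avoid logarithmic error over this class. Practical precision thus requires more waves of data or further restrictions, such as those of Section 4.

Identification rests on Gaussian shocks, linear influence at extreme outcomes, bounded confounding and exogenous meeting opportunities. This is why our results do not conflict with those of Shalizi and Thomas (2011). Other shock distributions, and introductions made through current friends, are not covered.

Three quantitative questions remain open. When both noise scales are unknown and $\rho$ is near zero, our upper bound is $\sqrt{\varepsilon_n}$, which the lower bound does not match. We do not know whether the term $1/\sqrt{\log n}$ is necessary when $z$ is constant in time. Finally, Theorem 2 does not cover the subclass with $\sigma_\epsilon=0$.

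## Appendix

### A1. Proof of Lemma 1

In the stationary reference triple, write $y_2=\xi_2+u$ and $y_3=\xi_3+u$, where

$$
u(t)=r\int_0^\infty e^{-s}y_1(t-s)\,ds
$$

and $\xi_i$ is the stationary solution of (2) with $z=0$ and no influence. The $\xi_i$ are independent with variance $\sigma^2$, and $\xi_3$ is independent of $(y_1,y_2,u)$.

Since $\dot u=ry_1-u$, stationarity gives $Eu^2=rE(uy_1)=r\Sigma_{13}$. Hence $\Sigma_{33}=\sigma^2+r\Sigma_{13}$. Also $\operatorname{Var}(y_2-y_3)=2\sigma^2$, and $\Sigma_{22}=\Sigma_{11}$ by symmetry. Eliminating $\sigma^2$ gives

$$
\Sigma_{33}+2\Sigma_{23}-\Sigma_{11}=2r\Sigma_{13}.
$$

Expanding the quadratic forms shows that the left side is $2Q_3-Q_4$ and that $D=2\Sigma_{13}$. This proves the identity.

For $\psi^*(s)=\exp\{-s(I-rA^{*\prime})\}w$, solving (2) gives

$$
w'\Sigma w=\sigma_\alpha^2\Big\|\int_0^\infty\psi^*(s)\,ds\Big\|_2^2+\sigma_\epsilon^2\int_0^\infty\|\psi^*(s)\|_2^2\,ds. \tag{4}
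$$

In particular, $\sigma^2\le Q_m\le C$.

Take $w=w^{(1)}$. The lag-$s$ autocovariance $\Gamma(s)$ of $y_1$ is given by (4) with its last integral replaced by $\int_0^\infty\psi^*(t+s)'\psi^*(t)\,dt$. Since $\psi^*(t+s)\ge e^{-s}\psi^*(t)\ge0$ entrywise, we have $e^{-s}Q_1\le\Gamma(s)\le Q_1$. Therefore

$$
D=2r\int_0^\infty e^{-s}\Gamma(s)\,ds\in[rQ_1,\,2rQ_1].
$$

If $\sigma_\alpha=0$, then $y_1\pm y_2$ are independent with variances $\sigma_\epsilon^2/(1\mp r)$. This gives the last claim. ∎

### A2. Proof of Theorem 1

Constants $c,C,K$ depend only on $a$. Both estimators lie in $[-1,1]$, so we may assume that $\varepsilon_n$ is below a small constant. Put

$$
T=a^{-1}\log(1/\delta_n),\qquad t_0=\tau-T-1/\kappa,\qquad \Lambda=a^{-1}+1+\kappa T .
$$

Then $\delta_n\le\varepsilon_n$, $\Lambda\le C\varepsilon_n\log n$ and $t_0\ge\tau_n/2$. Let $\varsigma$ be the sign of $\rho$, with $\varsigma=1$ if $\rho=0$. Call an event *likely* if its probability is at least $1-C/\log n$.

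**Step 1: a bound on all outcomes.** Let $\xi$ solve (2) with $\rho=0$, $z=0$ and $\xi(0)=0$. The suprema of its coordinates over unit time intervals have uniformly sub-Gaussian tails. By a union bound over actors and intervals, it is likely that

$$
\|\xi(s)\|_\infty\le C\sqrt{\log(n+\tau-s)}\quad\text{for all } s\le\tau .
$$

The difference $x=y-\xi$ satisfies $\dot x=z-x+\rho A(x+\xi)$. Gronwall's inequality gives

$$
\|x(t)\|_\infty\le e^{-at}\|y(0)\|_\infty+\int_0^te^{-a(t-s)}\big(a^{-1}+\|\xi(s)\|_\infty\big)\,ds .
$$

By Markov's inequality, it is likely that the first term is at most 1 for $t\ge t_0$. Since $\tau-t_0\le2n$, it is likely that

$$
\|y(t)\|_\infty\le K\sqrt{\log n}\quad\text{for all } t\in[t_0,\tau]. \tag{5}
$$

If $y(0)=0$ and $\tau\le n^2$, the same argument gives (5) on all of $[0,\tau]$.

**Step 2: variance along an arbitrary history.** A *history* is a piecewise constant path $\mathbf A=(A_s)_{0\le s\le T}$ of row-normalized adjacency matrices, where $s$ measures time backward from $\tau$. For $w\in\mathbb R^n$, let

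$$
\dot\phi=-\phi+\rho A_s'\phi,\qquad \phi(0)=w,
$$

and define

$$
Z(w,\mathbf A)=\int_{\tau-T}^\tau\phi(\tau-t)'\{\sigma_\alpha\alpha\,dt+\sigma_\epsilon\,dW(t)\}.
$$

Since $\phi$ is Lipschitz, integration by parts defines $Z$ pathwise, for all histories at once. For the realized history, (2) gives

$$
w'y(\tau)=\phi(T)'y(\tau-T)+\int_0^T\phi(s)'z(\tau-s)\,ds+Z(w,\mathbf A).
$$

We have $\|\phi(s)\|_1\le\|w\|_1e^{-(1-r)s}$ and $e^{-aT}=\delta_n$. So on the event (5), whenever $\|w\|_1\le4$,

$$
|w'y(\tau)-Z(w,\mathbf A)|\le C\delta_n\sqrt{\log n}. \tag{6}
$$

For a *fixed* history, $Z$ is centered Gaussian with variance

$$
\sigma_\alpha^2\int_0^T\!\!\int_0^T\phi(s)'\phi(t)\,ds\,dt+\sigma_\epsilon^2\int_0^T\|\phi(s)\|_2^2\,ds. \tag{7}
$$

**Lemma 2.** *The following hold for every fixed history.*

*(a) If $w$ is supported on three actors and its absolute values there, in decreasing order, are $w^{(m)}$, then $\operatorname{Var}Z(w,\mathbf A)\le Q_m$.*

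*(b) If $w=e_i-\varsigma e_j$ with $i\ne j$, then $\operatorname{Var}Z(w,\mathbf A)\le Q_2-cr$.*

*Proof.* (a) Let $\psi$ solve the equation for $\phi$ with $r$ in place of $\rho$ and $\psi(0)=|w|$. Expanding in powers of $\rho$ shows that $|\phi|\le\psi$ entrywise. The entries of $\psi(s)$ sum to at most $\ell(s)=\|w\|_1e^{-(1-r)s}$. Because $A_s$ has zero diagonal and row sums at most one,

$$
\dot\psi_k\le-\psi_k+r(\ell-\psi_k),\qquad
\dot\psi_k+\dot\psi_l\le-(\psi_k+\psi_l)+r\ell\qquad(k\ne l).
$$

Now take $\psi^*$ from (4), started at $w^{(m)}$. Its entries sum to $\ell$, and both displayed inequalities are equalities for $k=1$, $l=2$. Comparing the differential equations gives

$$
\psi_k\le\psi_1^*,\qquad \psi_k+\psi_l\le\psi_1^*+\psi_2^*,\qquad \sum_k\psi_k\le\psi_1^*+\psi_2^*+\psi_3^* .
$$

Moreover $\psi_1^*\ge\psi_2^*\ge\psi_3^*\ge0$ at all times, because

$$
\tfrac{d}{ds}(\psi_1^*-\psi_2^*)=-(1+r)(\psi_1^*-\psi_2^*)+r\psi_3^*,\qquad
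\tfrac{d}{ds}(\psi_2^*-\psi_3^*)=-(\psi_2^*-\psi_3^*)+r\psi_1^* .
$$

Thus every partial sum of the decreasing rearrangement of $\psi(s)$ is at most the corresponding partial sum of $\psi^*(s)$. The rearrangement inequality and two summations by parts give

$$
\phi(s)'\phi(t)\le\psi(s)'\psi(t)\le\psi^*(s)'\psi^*(t).
$$

Comparing (7) with (4) proves (a).

(b) For $w^{(2)}$ we have $\psi^*(s)=e^{-(1-r)s}(1,1,0)'$. The proof of (a) therefore gives $\|\phi(s)\|_\infty\le e^{-(1-r)s}$ and $\|\phi(s)\|_1\le2e^{-(1-r)s}$. We improve the first bound for $s\le1/2$. Write

$$
e^s\phi(s)=w+\rho\int_0^sA_t'w\,dt+R(s),\qquad \|R(s)\|_1\le2(e^{rs}-1-rs).
$$

In coordinates $i$ and $j$, the term $\rho\int_0^s A_t'w\,dt$ has size at most $rs$ and sign opposite to that of $w$. In every other coordinate it has size at most $2rs\le1$. Hence

$$
\|\phi(s)\|_\infty\le e^{-s}\{1+2(e^{rs}-1-rs)\}\le e^{-(1-r)s}-rs/4\qquad(s\le1/2),
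$$

where we used $1+2x-e^x\ge x/2$ on $[0,1/2]$. Insert $\phi(s)'\phi(t)\le\|\phi(s)\|_\infty\|\phi(t)\|_1$ in (7). The unimproved bounds, integrated over $[0,\infty)$, give exactly $Q_2$. The improvement subtracts at least a constant times $r\sigma^2$. ∎

**Step 3: an exogenous graph containing all recent ties.** Put $b=a\exp(-K\sqrt{\log n}/a)$. The assignment of marks to states does not affect the law of the system, so we may arrange it as follows.

- At a review, a mark in $(0,a]$ makes the pair unlinked. Call such a ring a *break*.
- At a meeting where each linked state has probability at least $b$, marks in $(0,b]$, $(b,2b]$ and $(2b,3b]$ prescribe the three linked states in a fixed order.

Call a pair *open* at $t_0$ if it has had a meeting in $(0,t_0]$ and no break between that meeting and $t_0$. Let $H$ be the graph of pairs that are open at $t_0$ or meet in $(t_0,\tau]$. It depends only on the marked clocks, and its edges are independent.

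With probability at least $1-n^2e^{-a\kappa t_0}$, every pair has a break before $t_0$. On this likely event, $H$ contains every pair that is linked at any time in $[t_0,\tau]$.

A pair is open at $t_0$ with probability at most $p_{ij}/(p_{ij}+a)$. Therefore

$$
P(\{i,j\}\notin H)\ge\frac{a}{a+p_{ij}}\,e^{-p_{ij}(1+\kappa T)}\ge e^{-\Lambda p_{ij}} . \tag{8}
$$

Expected degrees in $H$ are thus at most $\Lambda\le C\log n$. By the Chernoff bound, it is likely that the maximum degree is at most $\Delta=\log^2n$.

**Step 4: upper bounds on the maxima.** Condition on the marked clocks, and suppose that $H$ has maximum degree at most $\Delta$. The law of $(\alpha,W)$ is unchanged. All suprema in this step are over histories supported in $H$. By continuity in the jump times, they can be taken over a countable set.

Let $\zeta$ solve (2) with $z=0$ and $\rho=0$, starting from zero at time $\tau-T$. Let $m_q(t)$ be the largest $|\zeta_k(t)|$ over actors $k$ within distance $q$ of $i$ in $H$.

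The variable $Z(e_i,\mathbf A)$ is the $i$th coordinate at time $\tau$ of the solution of

$$
y^0(t)=\zeta(t)+\rho\int_{\tau-T}^te^{-(t-s)}A_{\tau-s}\,y^0(s)\,ds .
$$

Iterating this equation gives

$$
\sup_{\mathbf A}|Z(e_i,\mathbf A)|\le m_0(\tau)+\sum_{q\ge1}r^q\int_0^T\frac{s^{q-1}e^{-s}}{(q-1)!}\,m_q(\tau-s)\,ds .
$$

Each $m_q(t)$ is a maximum of at most $(\Delta+1)^q$ absolute values of centered Gaussians with variance at most $\sigma^2$. So $Em_q(t)\le C\sqrt{(q+1)\log\Delta}$. By linearity in $w$,

$$
E\sup_{\mathbf A}|Z(w,\mathbf A)|\le C\sqrt{\log\log n}\qquad(\|w\|_1\le4).
$$

We use the Borell–TIS inequality (Adler and Taylor, 2007, Theorem 2.1.1). It states that an almost surely bounded centered Gaussian process with variances at most $V$ satisfies

$$
P(\sup Z>E\sup Z+x)\le e^{-x^2/(2V)} .
$$

Each of $M_1,\dots,M_4,M_\pm$ is a maximum of forms $w'y(\tau)$, where $w$ is supported on an edge or a two-edge path of $H$. Counting signs, there are at most $Cn\Delta^2$ such $w$. Take $x^2=2V\log(n\Delta^2\log n)$, with $V$ from Lemma 2, and apply a union bound. Together with (6), this shows that it is likely that

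$$
\frac{M_m^2}{2\log n}\le Q_m+C\varepsilon_n\quad(m=1,\dots,4),\qquad
\frac{M_{-\varsigma}^2}{2\log n}\le Q_2-cr+C\varepsilon_n . \tag{9}
$$

Because we bounded a supremum over histories, (9) holds however the realized history depends on the shocks.

**Step 5: lower bounds on the maxima.** Call an ordered triple $(j,k,l)$ *good* if the following conditions hold.

1. The only edges of $H$ touching $j$, $k$ or $l$ are $\{j,k\}$ and $\{j,l\}$.
2. Neither of these pairs is open at $t_0$, and neither has a review in $(t_0,\tau]$.
3. Each has exactly one meeting in $(t_0,\tau]$, and it occurs before $\tau-T$.
4. The marks of these meetings prescribe a mutual tie between $j$ and $k$ and a one-way tie from $l$ to $j$.

Goodness depends only on the marked clocks, and distinct good triples are disjoint. On the likely events of Steps 1 and 3, Assumption 2 forces the prescribed states. Every good triple is then an isolated copy of the reference triple throughout $[\tau-T,\tau]$.

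The pair $\{j,k\}$ satisfies its part of conditions 2–4 with probability at least

$$
e^{-p_{jk}/a}\cdot e^{-(1+\kappa T)}\cdot p_{jk}e^{-p_{jk}(1+\kappa T)}\cdot b\ \ge\ b\,p_{jk}e^{-2\Lambda}.
$$

The same bound holds for $\{j,l\}$. By (8), all other pairs touching the triple are absent from $H$ with probability at least $e^{-3\Lambda}$. The number $N$ of good triples therefore satisfies

$$
EN\ge ab^2e^{-7\Lambda}n\ge n^{1-C\varepsilon_n}\ge n^{3/4}.
$$

The Efron–Stein inequality (Boucheron et al., 2013, Theorem 3.1) bounds $\operatorname{Var}N$ by half the sum of the mean squared changes caused by resampling each independent input. Resampling the marked clocks of one pair changes $N$ by at most 2. It changes $N$ only if the pair lies in $H$ before or after resampling, which has probability at most $2\Lambda p_{ij}$. Hence $\operatorname{Var}N\le2\Lambda n$. By Chebyshev's inequality, it is likely that $N\ge EN/2$.

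Condition again on the marked clocks. On each good triple, put the weights $(w_1,\varsigma w_2,\varsigma w_3)$, where $w=w^{(m)}$, and evaluate $Z$ along the frozen reference history. Every tie of $A^*$ joins actor 1 to actor 2 or 3, so $\phi=(\psi_1^*,\varsigma\psi_2^*,\varsigma\psi_3^*)$.

The resulting $N$ variables are independent centered Gaussians. By (4) and (7), their common variance is at least $Q_m-Ce^{-aT}=Q_m-C\delta_n$. For large $N$, the maximum of $N$ independent standard Gaussians exceeds $\sqrt{2\log N}-1$ with probability at least $1-1/N$. Using (6), it is therefore likely that

$$
\frac{M_m^2}{2\log n}\ge Q_m-C\varepsilon_n\quad(m=1,\dots,4),\qquad
\frac{M_\varsigma^2}{2\log n}\ge Q_2-C\varepsilon_n . \tag{10}
$$

**Step 6: conclusion.** Suppose that (9) and (10) hold. Then $\operatorname{sign}(M_+-M_-)=\varsigma$ whenever $r\ge C_1\varepsilon_n$, for a large enough constant $C_1$. By Lemma 1,

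$$
r-C\varepsilon_n\le\hat D/M_1^2\le2r+C\varepsilon_n .
$$

In all cases, then, $|\hat\rho-\rho|\le3r+C\varepsilon_n$.

If $r\ge C_1\varepsilon_n$, Lemma 1 also gives

$$
\hat D\ge cr\log n,\qquad |2M_3^2-M_4^2-r\hat D|\le C\varepsilon_n\log n .
$$

Hence $|\hat\rho-\rho|\le C\varepsilon_n/r$. Use the first error bound when $r\le\sqrt{\varepsilon_n}$ and the second otherwise.

If $\sigma_\alpha=0$, Lemma 1 gives $\big||\tilde\rho|-r\big|\le C\varepsilon_n$ whenever $M_+\ne M_-$. The sign can be wrong or zero only when $r<C_1\varepsilon_n$. So $|\tilde\rho-\rho|\le C\varepsilon_n$.

The event on which (9) or (10) fails adds at most $C/\log n\le C\varepsilon_n$ to either risk. ∎

### A3. Proof of Theorem 2

Constants may now depend on the noise scales as well. Take $\tau=\tau_n$ and $p_{ij}=p=1/(n-1)$.

Suppose two systems have influences $0$ and $\rho>0$, and their snapshots are within total variation distance $1/2$. Then any estimator errs by at least $\rho/2$ with probability at least $1/4$ under one of them. We construct two such pairs.

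**The baseline network.** Let every ring that can change a pair choose uniformly among the four states. The pairs are then independent reversible Markov chains, with stationary weights proportional to $(1,p,p,p)$. Write $q(G,G')$ for the transition rates of the network, $\mathcal B$ for its generator and $\nu$ for its stationary law. By symmetry,

$$
\bar A:=E_\nu A=\frac{\theta}{n-1}(\mathbf 1\mathbf 1'-I)\quad\text{for some }\theta\in(0,1).
$$

**Selection that cancels influence.** Let $z=0$ and $0\le\rho\le c\min\{1,\kappa/\log n\}$. We perturb the tie dynamics so that a Gaussian law for the outcomes, independent of the network, is almost invariant. Changing a drift while preserving its invariant law is a familiar device (Hwang et al., 1993). Here the compensation comes from the ties.

Condition on $\alpha$, and put $v=\sigma_\epsilon^2/2$ and $R=(I-\rho\bar A)^{-1}$. Let $g$ be the density of $\mathcal N(\sigma_\alpha R\alpha,\,vR)$, and let $\pi=\nu\otimes g$. Define

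$$
u(y)=-\nabla\log g(y)=v^{-1}\{(I-\rho\bar A)y-\sigma_\alpha\alpha\},\qquad
V(G,y)=\rho\,u(y)'(A-\bar A)y .
$$

The drift in (2) equals $-vu(y)+\rho(A-\bar A)y$, and $A-\bar A$ has trace zero. Therefore, for fixed $G$, the adjoint of the outcome generator maps $g$ to $Vg$.

Since $E_\nu V(\cdot,y)=0$, we may define

$$
F(G,y)=\tfrac12\int_0^\infty E[V(G_t,y)\mid G_0=G]\,dt,
$$

where $G_t$ is the baseline chain. Then $2\mathcal BF=-V$.

Suppose $G$ and $G'$ differ in one pair. This affects only two rows of $A$, so their values of $V$ differ by at most $4\rho\|u\|_\infty\|y\|_\infty$.

Couple baseline chains started from $G$ and $G'$ so that all other pairs agree at all times. The differing pair coalesces at rate at least $\kappa/4$. Indeed, two linked copies can be merged at the next review, and a linked copy joins an unlinked one at rate $\kappa/4$. Hence

$$
|F(G',y)-F(G,y)|\le8\rho\|u(y)\|_\infty\|y\|_\infty/\kappa . \tag{11}
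$$

Assume that $\|\alpha\|_\infty\le2\sqrt{\log n}$. This fails with probability at most $2/n$, and in that case we use the baseline rule. Let $\chi(y)\in[0,1]$ be a smooth function that equals 1 for $\|y\|_\infty\le K_1\sqrt{\log n}$ and vanishes for $\|y\|_\infty\ge2K_1\sqrt{\log n}$. Use the transition rates

$$
q_y(G,G')=q(G,G')\big[1-\chi(y)\{F(G',y)-F(G,y)\}\big].
$$

For fixed $K_1$ and small enough $c$, (11) puts the bracket in $[5/6,7/6]$. At each ring, the three moves then have probabilities in $[5/24,7/24]$, and staying has probability at least $1/8$. So Assumptions 1 and 2 hold.

By reversibility of $q$,

$$
\sum_{G'}\{\nu(G')q_y(G',G)-\nu(G)q_y(G,G')\}=2\chi\,\nu(G)\,\mathcal BF(G,y)=-\chi\,\nu(G)\,V(G,y).
$$

Adding the outcome part shows that the full generator $\mathcal L$ satisfies

$$
\int\mathcal Lf\,d\pi=\int f\,(1-\chi)V\,d\pi \tag{12}
$$

for every $f$ in $C_b^2$, the functions with bounded continuous $y$-derivatives up to order two.

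We have $|V|\le2n\|u\|_\infty\|y\|_\infty$. Under $g$, the coordinates of $y$ have means of size at most $C\sqrt{\log n}$ and bounded variances. We can therefore fix $K_1$ so that $\int(1-\chi)|V|\,d\pi\le n^{-2}$.

Let $P_t$ be the semigroup of $\mathcal L$. It preserves $C_b^2$, because each Ornstein–Uhlenbeck semigroup does and the jump part of $\mathcal L$ is a bounded operator on that space. Applying (12) to $P_tf$ and integrating in $t$ gives

$$
\Big|\int P_\tau f\,d\pi-\int f\,d\pi\Big|\le\tau n^{-2}\|f\|_\infty .
$$

Start the system from $\pi$, which Assumption 4 permits. Since $\tau n^{-2}\to0$, averaging over $\alpha$ shows that the snapshot is within $o(1)$ in total variation of

$$
\nu\otimes\mathcal N(0,\ \sigma_\alpha^2R^2+vR).
$$

For $\rho=0$, its law is exactly $\nu\otimes\mathcal N(0,\sigma^2I)$.

The eigenvalues $\mu_k$ of $\bar A$ are $\theta$, once, and $-\theta/(n-1)$, with multiplicity $n-1$. Thus $\sum_k\mu_k^2\le2$. The eigenvalues of $(\sigma_\alpha^2R^2+vR)/\sigma^2$ are $1+O(\rho|\mu_k|)$. The Kullback–Leibler divergence between the two Gaussian laws is therefore at most $C\rho^2$.

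By Pinsker's inequality, for small $c$ and large $n$ the two snapshots are within total variation distance $1/2$. This proves the bound of order $\min\{1,\kappa/\log n\}$.

**Weak influence absorbed by $z$.** Let $\rho_1=c/\sqrt{\log n}$. Drive two systems with the same shocks and the same baseline network, starting from $y(0)=0$.

- The first has influence $\rho_1$ and $z=0$.
- The second has influence $0$, and its $z(t)$ is $\rho_1A(t)y(t)$ truncated coordinatewise to $[-1/a,1/a]$.

They coincide as long as $\rho_1\|y(t)\|_\infty\le1/a$. For small $c$, the last sentence of Step 1 in A2 shows that this holds up to time $\tau$ with probability tending to one. This proves the bound of order $1/\sqrt{\log n}$. The larger of the two bounds gives the theorem. ∎

### A4. Proof of Proposition 1

Let $m$ be the network size. Centering removes $z$, so $u_i$ has drift $-u_i+\rho v_i$ and quadratic variation $2s\,dt$, where $s=\sigma_\epsilon^2(1-1/m)/2$. Changes of ties do not move $u_i$ instantaneously.

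Apply Itô's formula to an antiderivative of $h$ and use stationarity. This gives

$$
\bar E[h(u_i)(u_i-\rho v_i)]=s\,\bar E[h'(u_i)].
$$

The same argument for $u_i^2/2$ gives $s=\bar E[u_i(u_i-\rho v_i)]$. Eliminating $s$ proves the identity.

If $S_h(u)=0$ for all sines and cosines $h$, the characteristic function $\varphi$ of $u_i$ solves $\varphi'(t)=-t\,\bar E(u_i^2)\varphi(t)$. Then $u_i$ is Gaussian. Otherwise some $h$ has $S_h(u)\ne0$, and hence $S_h(v)\ne0$.

The estimator is a smooth function of averages of independent, identically distributed network-level statistics with finite variance. The central limit theorem and the delta method complete the proof. ∎

## References

Adler, R. J. and Taylor, J. E. (2007). *Random Fields and Geometry*. Springer.

Badev, A. (2021). Nash equilibria on (un)stable networks. *Econometrica* 89.

Bodik, J. and Thams, N. (2026). Extreme proxies for causal identification: deconfounding with outliers. arXiv:2610.34002.

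Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford University Press.

Chamberlain, G. (1986). Asymptotic efficiency in semi-parametric models with censoring. *Journal of Econometrics* 32.

Clark, D. A. (2026). Sensitivity bounds and conservative inference for contagion under latent homophily. arXiv:2606.18197.

Fellows, I. and Handcock, M. S. (2012). Exponential-family random network models. arXiv:1208.0121.

Hansen, L. P. and Scheinkman, J. A. (1995). Back to the future: generating moment implications for continuous-time Markov processes. *Econometrica* 63.

Hayes, A. and Levin, K. (2026). Estimating peer effects in noisy, low-rank networks via network smoothing. arXiv:2605.03204.

Hwang, C.-R., Hwang-Ma, S.-Y. and Sheu, S.-J. (1993). Accelerating Gaussian diffusions. *Annals of Applied Probability* 3.

Jochmans, K. (2023). Peer effects and endogenous social interactions. *Journal of Econometrics* 235.

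Johnsson, I. and Moon, H. R. (2021). Estimation of peer effects in endogenous social networks: control function approach. *Review of Economics and Statistics* 103.

McFowland III, E. and Shalizi, C. R. (2023). Estimating causal peer influence in homophilous social networks by inferring latent locations. *Journal of the American Statistical Association* 118.

Niezink, N. M. D. and Snijders, T. A. B. (2017). Co-evolution of social networks and continuous actor attributes. *Annals of Applied Statistics* 11.

Pham, H. T. D. and Sewell, D. K. (2024). Homophily-adjusted social influence estimation. arXiv:2405.18413.

Recke, C. O. and Hansen, N. R. (2026). Identifiability and estimation in continuous Lyapunov models. arXiv:2603.17142.

Shalizi, C. R. and Thomas, A. C. (2011). Homophily and contagion are generically confounded in observational social network studies. *Sociological Methods & Research* 40.

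Steglich, C., Snijders, T. A. B. and Pearson, M. (2010). Dynamic networks and behavior: separating selection from influence. *Sociological Methodology* 40.

VanderWeele, T. J. and An, W. (2013). Social networks and causal inference. In *Handbook of Causal Analysis for Social Research*. Springer.

Varando, G. and Hansen, N. R. (2020). Graphical continuous Lyapunov models. *Proceedings of the Conference on Uncertainty in Artificial Intelligence*.

Wang, R. and Miao, W. (2024). Extreme-based causal effect identification and inference with endogenous exposures and a light-tailed error. arXiv:2408.06211.
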